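\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MIN}{\mathcal{MIN}}
\newcommand{\bC}{\partial\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Superrigidity for surface braid groups]{A Short Proof of $OE$ Superrigidity for Actions by Surface Braid Groups}
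\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed orientable surface of genus at least two and let $k\geq 2$. Chifan and Kida proved that all free, ergodic, probability measure preserving actions of the pure braid group $PB_k(M)$ are stably $OE$-superrigid. We give a short proof of their theorem, for the same range of $M$ and $k$. It needs no classification of subgroupoids and no rigidity theorem for a complex of curves. We show instead that a self-coupling of $PB_k(M)$ is controlled by its effect on finitely many point-pushing maps.
\end{abstract}

\maketitle

\section{Introduction}

Orbit equivalence ($OE$) rigidity asks how much of a group action can be recovered from its partition into orbits. A free, ergodic, probability measure preserving (p.m.p.) action is \emph{stably $OE$-superrigid} if every free, ergodic, p.m.p.\ action of a countable group that is stably orbit equivalent to it is stably conjugate to it (see Section \ref{sec-app}). Furman found the first such actions, among actions of higher rank lattices \cite{Fu99a,Fu99b}. Kida then showed that for mapping class groups of non-exceptional surfaces \emph{all} free, ergodic, p.m.p.\ actions have this property \cite{Ki10,Ki08b}. Chifan and Kida extended this to several normal subgroups of mapping class groups \cite{CK15}.

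Their main theorem concerns the \emph{pure braid group} $PB_k(M)$, the fundamental group of the space of $k$-tuples of distinct points in a surface $M$. The purpose of this paper is to give a simpler proof of it.

\begin{main}[Chifan--Kida]\label{main1}
Suppose that $M$ is a closed orientable surface of genus at least two and that $k\geq 2$. Every free, ergodic, p.m.p.\ action of $PB_k(M)$ is stably $OE$-superrigid.
\end{main}

The same argument recovers the measure equivalence ($ME$) rigidity obtained in \cite{CK15}.

\begin{main}[Chifan--Kida]\label{main2}
For $M$ and $k$ as above, the countable groups measure equivalent to $PB_k(M)$ are all virtually isomorphic to it.
\end{main}

As observed in \cite{CK15}, Theorem \ref{main1} and the uniqueness of Cartan subalgebras proved in \cite{CIK15,CKP16} have the following consequence.

\begin{mcor}\label{main3}
For $M$ and $k$ as above, every free, ergodic, p.m.p.\ action of $PB_k(M)$ is stably $W^*$-superrigid.
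\end{mcor}

The Torelli groups and Johnson kernels, which are also treated in \cite{CK15}, are not considered here.

\subsection{Comments on the proofs}
Put $\G=PB_k(M)$. By Furman's method, it is enough to understand the self-couplings of $\G$. In \cite{CK15} this takes two steps. First, Kida's classification of subgroupoids (canonical reduction systems, and T, IA and IN components) and an analysis of chains of normal subgroupoids produce superinjective maps between complexes of hole-bounding curves and pairs. Second, these maps are identified with mapping classes by the theorems of Kida and Yamagata \cite{KY11,KY13}. To our knowledge this has been the only proof. Later work on related groups, such as \cite{HH21,Gu26}, also passes through groupoids and a combinatorial rigidity theorem.

We avoid both steps, because we never have to identify the maps that arise. It suffices to know that there are only countably many of them. The proof has three parts.
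\begin{enumerate}
\item A self-coupling matches the centralizer of each non-separating point-push with the stabilizer of some multicurve (Lemma \ref{lem-match}). This follows by applying one statement, Proposition \ref{prop-product}, in both directions. We do not determine the type of the multicurve.
\item The point-pushes of one point form a free normal subgroup $N$ of $\G$. If a push lies in two distinct rank two subgroups of $N$ of a geometric kind, then its match is determined by the matches of their generators (Lemma \ref{lem-closed}).
\item Under this rule, finitely many pushes determine an $N$-invariant set of pushes (Proposition \ref{prop-finite}). This is a short computation with words in three letters.
\end{enumerate}
A counting argument then shows that the coupling factors through the abstract commensurator of $\G$. Besides textbook facts, the proof uses the standard description and amenability of the boundary of the curve complex (Theorem \ref{thm-boundary}) and Furman's general results (Theorem \ref{thm-furman}). The proof in \cite{CK15} depends on these as well.

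Several ideas are borrowed. The proof of Proposition \ref{prop-product} is Adams' argument \cite{Ad94}, as adapted to mapping class groups by Kida \cite{Ki08a}. Recognizing stabilizers by a maximality property is due to Kida \cite{Ki10}, and products of commuting normal subgroups are used for this purpose in \cite{CK15,HH21}. The relation $\prec_\omega$ below is a pointwise form of Sako's measurable embedding \cite{Sa09}. Part (3) is in the spirit of the rigid expansions of \cite{AL16,He19}. Working relative to the abstract commensurator comes from \cite{Ki11}, and extending rigidity from a normal subgroup by a uniqueness argument is familiar from \cite{Po07}.

\subsection{Organization of the paper}
Section \ref{sec-pre} collects what we need about surfaces. Section \ref{sec-couplings} concerns the position of subgroups in a coupling. Section \ref{sec-taut} proves that $\G$ is taut, and Section \ref{sec-app} deduces the results stated above.

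\section{Preliminaries on mapping class groups}\label{sec-pre}

A subgroup $H$ is \emph{virtually contained} in a subgroup $H'$ if $[H:H\cap H']<\infty$. Two subgroups are \emph{commensurable} if each is virtually contained in the other. Our reference for mapping class groups is \cite{FM12}.

\subsection{Surfaces and curves}\label{subsec-curves}
Let $R$ be a connected orientable punctured surface of finite type, with negative Euler characteristic and not a thrice-punctured sphere. A \emph{curve} is an isotopy class of essential simple closed curves, and $V(R)$ is the set of curves. A \emph{multicurve} is a possibly empty set of disjoint curves. We write $\Mod(R)$ for the mapping class group and $\PMod(R)$ for its pure subgroup.

A set $D\subset V(R)$ \emph{fills} if every curve intersects some member of $D$. In that case a finite subset of $D$ fills, and only finitely many mapping classes fix all its members. If $D$ is non-empty and does not fill, then the boundary of the subsurface filled by $D$ is a non-empty multicurve $\partial D$, which depends equivariantly on $D$.

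Let $\PMF$ be the compact space of projective measured foliations on $R$ and let $i$ be the intersection pairing \cite{FLP79}. Let $\MIN\subset\PMF$ consist of the $F$ with $i(F,\alpha)>0$ for all curves $\alpha$. Let $\bC$ be the Gromov boundary of the curve complex of $R$, which is a standard Borel space.

\begin{theorem}\label{thm-boundary}
The following assertions hold:
\begin{enumerate}
\item[(i)] {\rm (Klarreich \cite{Kl22})} There is an equivariant continuous map $\pi\colon\MIN\to\bC$ such that, for $F\in\MIN$ and $F'\in\PMF$, we have $i(F,F')=0$ if and only if $F'\in\MIN$ and $\pi(F')=\pi(F)$.
\item[(ii)] {\rm (Kida \cite[Theorem 1.4]{Ki08a}; see also \cite{Ha09})} The action of $\Mod(R)$ on $\bC$ is amenable for every quasi-invariant measure. Equivalently {\rm\cite{ADR00}}, for every $\eta\in\Prob(\bC)$ there are Borel maps $\mu_n\colon\bC\to\Prob(\Mod(R))$ such that $\|\mu_n(f\xi)-f\mu_n(\xi)\|_1\to0$ for all $f\in\Mod(R)$ and $\eta$-almost every $\xi$.
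\end{enumerate}
\end{theorem}

Let $T\subset\PMF^3$ be the set of triples that either have an entry outside $\MIN$, or have three entries in $\MIN$ with distinct images under $\pi$.

\begin{lem}\label{lem-center}
There is an equivariant Borel map from $T$ to the set of non-empty finite subsets of $V(R)$.
\end{lem}

\begin{proof}
If some entry lies outside $\MIN$, let $F$ be the first one. The set $D$ of curves $\alpha$ with $i(F,\alpha)=0$ is non-empty and does not fill, and we take $\partial D$. Otherwise the three entries have unique representatives $F_1,F_2,F_3$ with $i(F_j,F_l)=1$ for $j\neq l$. By Theorem \ref{thm-boundary} (i), the function $\sum_j i(F_j,\cdot)$ is positive on non-zero measured foliations. By compactness it is bounded below by a positive multiple of the length in a fixed hyperbolic metric. We take the finite set of curves minimizing it.
\end{proof}

\subsection{Surface braid groups}\label{subsec-braid}
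From now on $M$ is closed and oriented of genus $g\geq2$, the points $p_1,\dots,p_k\in M$ are distinct with $k\geq2$, and $S=M\setminus\{p_1,\dots,p_k\}$. By \cite{Bi74},
\[\G=PB_k(M)=\ker(\PMod(S)\to\Mod(M)).\]
This group is finitely generated and torsion-free. For $E\subset\G$ we write $Z(E)$ for the centralizer of $E$ in $\G$. Pushing $p_1$ identifies the free group
\[N=\pi_1(M\setminus\{p_2,\dots,p_k\},p_1)\]
with a subgroup of $\G$ that is normal in $\PMod(S)$. Conjugation is then the natural action of $\PMod(S)$ on $N$, which is faithful. Since roots in $N$ are unique,
\begin{equation}\label{eq-icc}
Z(N_0)=\{e\}\quad\text{for every finite index subgroup }N_0<N.
\end{equation}

By a \emph{loop} we mean an element of $N$ represented by a simple closed curve through $p_1$ that is non-separating in $M$. A \emph{bouquet} is a finite set of loops with representatives meeting only at $p_1$. A bouquet of one or two loops is \emph{flat} if its complement in $M$ is connected, that is, if its members are linearly independent in $H_1(M;\Z/2)$. The subgroup of $N$ generated by a flat bouquet of two loops is called a \emph{plane}.

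\begin{lem}\label{lem-planes}
If a loop $w$ lies in two distinct planes $U$ and $U'$, then $U\cap U'=\gen w$.
\end{lem}

\begin{proof}
A flat bouquet extends to a spine of $M\setminus\{p_2,\dots,p_k\}$, so $\gen w$, $U$ and $U'$ are free factors of $N$. By the Kurosh theorem, $U\cap U'$ is a free factor of both $U$ and $U'$. It cannot have rank two, since $U\neq U'$. It is therefore cyclic, and $w$ is not a proper power.
\end{proof}

\subsection{Stabilizers of multicurves}
For a multicurve $\sigma$ in $S$, let $\G_\sigma$ be the group of elements of $\G$ preserving each curve of $\sigma$ with its orientation. Each component $R$ of $S\setminus\sigma$ gives a restriction map $\theta_R\colon\G_\sigma\to\PMod(R)$. The common kernel of these maps consists of multitwists, so it is abelian.

\begin{definition}
A multicurve $\sigma$ is \emph{dividing} if $\G_\sigma$ is non-amenable and none of the maps $\theta_R$ is injective. A group is of \emph{product type} if it has a non-amenable normal subgroup with non-trivial centralizer.
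\end{definition}

\begin{lem}\label{lem-dividing}
If $\sigma$ is dividing, then $\G_\sigma$ is of product type.
\end{lem}

\begin{proof}
Choose $R$ with $\theta_R(\G_\sigma)$ non-amenable, and let $J\lhd\G_\sigma$ consist of the elements supported in $R$. Every element of $\PMod(R)$ is induced by some $f\in\PMod(S)$ supported in $R$. As $\G$ is normal, $[f,\gamma]\in J$ for all $\gamma\in\G_\sigma$. Hence $\theta_R(J)$ contains the commutator subgroup of $\theta_R(\G_\sigma)$, and $J$ is non-amenable. The non-trivial group $\ker\theta_R$ centralizes $J$.
\end{proof}

\begin{lem}\label{lem-max}
Let $w$ be a loop. The following assertions hold:
\begin{enumerate}
\item[(i)] The group $Z(w)$ is of product type.
\item[(ii)] Let $E_1,E_2$ be flat bouquets with $\gen{E_1}\cap\gen{E_2}=\gen w$. If $\tau$ is dividing and both $Z(E_1)$ and $Z(E_2)$ are virtually contained in $\G_\tau$, then $\G_\tau$ is virtually contained in $Z(w)$.
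\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be a flat bouquet and $Q$ a regular neighborhood of it. The surface $M\setminus Q$ is connected, contains $p_2,\dots,p_k$, and has negative Euler characteristic. Take a spine of $M\setminus Q$ with a single vertex $p_2$. Its petals are non-separating in $M$, because $Q$ is connected. Replace one petal by $k-1$ parallel copies, with one of $p_3,\dots,p_k$ between each two consecutive copies. The pushes of $p_2$ along the petals belong to $Z(E)$ and generate a non-abelian free group. For $E=\{w\}$ this proves (i), since $w$ is central in $Z(w)$.

Suppose that $Z(E)$ is virtually contained in $\G_\tau$. Each of these pushes is a product of opposite Dehn twists about the two sides of a petal. A non-zero power of it fixes a curve only if the curve is disjoint from the petal \cite[Lemma 4.2]{Iv92}. Hence $\tau$ can be isotoped off all the petals, and so into $Q$. Let $R$ be the component of $S\setminus\tau$ having $p_2$ as a puncture, and put $K=\ker\theta_R$. Then every element of $K$ is supported in $Q$. The map $\Mod(Q)\to\Mod(M)$ is injective, where $\Mod(Q)$ is taken relative to the boundary \cite[Proposition 3.2, Theorem 3.18]{FM12}. By the Birman sequence for $Q$, an element of $\G$ supported in $Q$ therefore lies in $\pi_1(Q,p_1)=\gen E$. Thus $K<\gen E$.

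In the situation of (ii) we get $\{e\}\neq K<\gen w$. Since $K\lhd\G_\tau$ and roots in $N$ are unique, every element of $\G_\tau$ conjugates $w$ to $w^{\pm1}$.
\end{proof}

\section{Couplings of surface braid groups}\label{sec-couplings}

\subsection{Preliminary results on couplings}\label{subsec-couplings}
Let $\La$ be a countable group. A \emph{$(\G,\La)$-coupling} is a non-zero standard $\sigma$-finite measure space $(\Sigma,m)$ with commuting, free, measure preserving actions of $\G$ and $\La$, each having a fundamental domain of finite measure. We fix one throughout this subsection and neglect null sets. Everything here also holds with $\G$ and $\La$ exchanged. For $L<\La$ and an $L$-invariant set $\Omega$, let $m_L(\Omega)$ be the measure of a fundamental domain for $L$ in $\Omega$.

\begin{definition}
Let $H<\G$ and $L<\La$. An \emph{$(H,L)$-set} is an $(H\times L)$-invariant measurable set $\Omega\subset\Sigma$ for which there is $n$ such that each $\La$-orbit meets $\Omega$ in at most $n$ orbits of $L$. We write $H\prec_\omega L$ if $\omega$ lies in the essential union of all $(H,L)$-sets. The relation $L\prec_\omega H$ is defined symmetrically.
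\end{definition}

An $(H,L)$-set satisfies $m_L(\Omega)\leq n\,m_\La(\Sigma)<\infty$. The essential union is the union of countably many $(H,L)$-sets.

\begin{lem}\label{lem-prec}
Let $H,H'<\G$ and $L,L'<\La$. The following hold for almost every $\omega$:
\begin{enumerate}
\item[(i)] If $H\prec_\omega L$, then $\gamma H\gamma^{-1}\prec_{\gamma\lambda\omega}\lambda L\lambda^{-1}$ for all $\gamma\in\G$ and $\lambda\in\La$.
\item[(ii)] If $H'<H\prec_\omega L$ and $L$ is virtually contained in $L'$, then $H'\prec_\omega L'$.
\item[(iii)] If $H\prec_\omega L$ and $H\prec_\omega L'$, then $H\prec_\omega L\cap L'$.
\item[(iv)] If $H\prec_\omega L\prec_\omega H'$, then $H$ is virtually contained in $H'$. If $H\prec_\omega\{e\}$, then $H$ is finite.
\item[(v)] Let $f$ be an $H$-invariant, $L$-equivariant measurable map from an $(H,L)$-set to the finite subsets of a countable $L$-set. If $c\in f(\omega)$, then $H\prec_\omega L_c$, where $L_c$ is the stabilizer of $c$.
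\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be an $(H,L)$-set. Assertion (i) follows by translating $\Omega$. For (ii), note that $\Omega$ is an $(H',L\cap L')$-set, so $L'\Omega$ is an $(H',L')$-set. For (iii), the intersection of $\Omega$ with an $(H,L')$-set is an $(H,L\cap L')$-set. For (v), the set where $c\in f(\omega)$ and $|f(\omega)|\leq r$ meets each $L$-orbit in at most $r$ orbits of $L_c$, so it is an $(H,L_c)$-set.

For (iv), let $\Omega'$ be an $(L,H')$-set with constant $n$ and with $\Omega\cap\Omega'$ non-null. Let $h$ run over representatives of $H/(H\cap H')$. Each point lies in at most $n$ of the sets $h\Omega'$, and $\Omega\cap h\Omega'=h(\Omega\cap\Omega')$. Therefore
\[[H:H\cap H']\,m_L(\Omega\cap\Omega')\leq n\,m_L(\Omega)<\infty.\]
The last claim holds because an infinite subgroup of $\G$ preserves no set of finite positive measure.
\end{proof}

\begin{lem}\label{lem-amenable}
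Let $\Omega$ be a non-null $(H,L)$-set. Suppose there are $H$-invariant measurable maps $\mu_n\colon\Omega\to\Prob(L)$ with $\|\mu_n(\lambda\omega)-\lambda\mu_n(\omega)\|_1\to0$ for all $\lambda\in L$ and almost every $\omega$. Then $H$ is amenable. In particular, $H$ is amenable if $L$ is.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be fundamental domains in $\Omega$ for $L$ and $H$, respectively. Put $f_n(\lambda x)=\mu_n(x)(\lambda^{-1})$ for $x\in X$ and $\lambda\in L$, so that $\|f_n\|_1=m(X)<\infty$. Fix $h\in H$ and write $hx=c_xx'$ with $c_x\in L$ and $x'\in X$. Since $\mu_n(x)=\mu_n(c_xx')$,
\[\|f_n\circ h-f_n\|_1=\int_X\|c_x\mu_n(x')-\mu_n(c_xx')\|_1\,dm(x)\longrightarrow0.\]
The functions $h\mapsto\int_Yf_n(hy)\,dm(y)$ thus verify Reiter's condition for $H$. If $L$ is amenable, we may take the maps $\mu_n$ constant.
\end{proof}

\begin{lem}\label{lem-block}
Let $H<\G$, and let $\Psi$ be an equivariant measurable map from $\Sigma$ to a countable $(H\times\La)$-set. Suppose that the fiber $\Omega=\Psi^{-1}(c)$ is non-null and meets each $\G$-orbit at most once. Let $\Delta<H\times\La$ be the stabilizer of $c$. Then $m(\Omega)<\infty$, the group $\Delta\cap H$ is trivial, $\Delta\cap\La$ is finite, and the projection of $\Delta$ to $H$ has finite index. If $H=\G$, the projection of $\Delta$ to $\La$ has finite index too.
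\end{lem}

\begin{proof}
The hypothesis gives $m(\Omega)\leq m_\G(\Sigma)<\infty$ and $\Delta\cap H=\{e\}$. The group $\Delta\cap\La$ preserves $\Omega$, so it is finite. Let $H_0$ be the projection of $\Delta$ to $H$. The sets $h\La\Omega$, for $h\in H/H_0$, are disjoint and have the same positive value of $m_\La$. Hence there are finitely many of them. The last assertion is symmetric.
\end{proof}

\subsection{Subgroups of product type}
Now let $\La$ be a second copy of $\G$, so that $\Sigma$ is a \emph{self-coupling} of $\G$. We write $\La_\sigma$ for the copy of $\G_\sigma$ in $\La$.

\begin{prop}\label{prop-product}
Let $H<\G$ be of product type. For almost every $\omega$ there is a dividing multicurve $\sigma$ with $H\prec_\omega\La_\sigma$.
\end{prop}

\begin{proof}
We always have $H\prec_\omega\La=\La_\emptyset$. We show that a multicurve $\sigma$ which is maximal subject to $H\prec_\omega\La_\sigma$ is dividing, for almost every $\omega$. Suppose not. Then there are a non-dividing $\sigma$ and, with $L=\La_\sigma$, a non-null $(H,L)$-set $\Omega$ at each point of which $\sigma$ is maximal. Here we use Lemma \ref{lem-prec} (i) to see that maximality of $\sigma$ is an $(H\times L)$-invariant condition. By Lemma \ref{lem-amenable}, $L$ is non-amenable. So some $\theta_R$ is injective, and we regard $L$ as a subgroup of $\PMod(R)$.

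Let $J\lhd H$ be non-amenable, and let $A<H$ be an infinite cyclic group centralizing $J$. For $P<H$ and $\omega\in\Omega$, put
\[D_P(\omega)=\{\alpha\in V(R): P\prec_\omega L_\alpha\}.\]
This is $L$-equivariant and invariant under the normalizer of $P$ in $H$. If $P$ is infinite, then $D_P(\omega)$ does not fill $R$, by Lemma \ref{lem-prec} (ii)--(iv). Applying Lemma \ref{lem-prec} (v) to $\partial D_P$, we find that if $P$ is infinite and $P'<H$ normalizes $P$, then
\[D_P(\omega)\neq\emptyset\ \Longrightarrow\ D_{P'}(\omega)\neq\emptyset.\]
Now $D_H$ is empty by the maximality of $\sigma$. Hence so is $D_J$, and then so is $D_A$.

Let $\nu\colon\Omega\to\Prob(\PMF)$ be any $A$-invariant, $L$-equivariant measurable map. Push the restriction of $\nu(\omega)^{\otimes3}$ to $T$ forward by the map of Lemma \ref{lem-center}. This gives a finite measure on a countable set. Where this measure is non-zero, the union of its heaviest atoms is a non-empty finite set of curves, and Lemma \ref{lem-prec} (v) gives $D_A(\omega)\neq\emptyset$. Therefore $\nu(\omega)^{\otimes3}(T)=0$ almost everywhere. In other words, $\nu(\omega)$ is carried by $\MIN$, and $\pi_*\nu(\omega)$ is carried by at most two points.

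At least one such map $\nu_0$ exists: apply the Markov--Kakutani theorem to the action of $A$ on the weak$^*$ compact convex set of all $L$-equivariant maps $\Omega\to\Prob(\PMF)$. Enumerate $J=\{h_1,h_2,\dots\}$. Since $J$ centralizes $A$, the previous paragraph applies to $\nu=\sum_n2^{-n}\nu_0\circ h_n$. The set $\xi(\omega)\subset\bC$ of atoms of $\pi_*\nu(\omega)$ thus has one or two points. By construction $\xi$ is $J$-invariant and $L$-equivariant.

Take $\eta\in\Prob(\bC)$ such that $\xi(\omega)$ avoids any given $\eta$-null set for almost every $\omega$. Average the maps of Theorem \ref{thm-boundary} (ii) over $\xi(\omega)$, and push the resulting measures forward by an $L$-equivariant map $\Mod(R)\to L$. We obtain maps as in Lemma \ref{lem-amenable} for the $(J,L)$-set $\Omega$. Hence $J$ is amenable, a contradiction.
\end{proof}

\section{Tautness of surface braid groups}\label{sec-taut}

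The \emph{abstract commensurator} $\Comm(\G)$ is the group of isomorphisms between finite index subgroups of $\G$, two being identified if they agree on a finite index subgroup. It is countable because $\G$ is finitely generated. By \eqref{eq-icc}, conjugation embeds $\G$ in it.

\begin{definition}[\cite{Ki11,BFS13}]
Let $G$ be a countable group containing $\G$. Then $\G$ is \emph{taut} relative to $G$ if
\begin{enumerate}
\item every self-coupling of $\G$ admits an equivariant measurable map to $G$, on which $\G\times\G$ acts by $(\gamma,\lambda)f=\gamma f\lambda^{-1}$; and
\item $\delta_e$ is the only probability measure on $G$ fixed by conjugation by $\G$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-taut}
The group $\G$ is taut relative to $\Comm(\G)$.
\end{theorem}

The proof is completed in Subsection \ref{subsec-proof}.

\subsection{Closed sets of loops}\label{subsec-closed}
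No measure theory is involved in this subsection.

\begin{definition}
A set $W$ of loops, stable under inversion, is \emph{closed} if it contains every loop that lies in two distinct planes $\gen{E_1}$ and $\gen{E_2}$ with $E_1,E_2\subset W$ flat. The \emph{closure} of a set of loops is the smallest closed set containing it.
\end{definition}

Mapping classes permute the closed sets. In particular, so does conjugation by $N$. Our goal is the following:

\begin{prop}\label{prop-finite}
There is a finite set of loops, containing a basis of $N$, whose closure is invariant under conjugation by $N$.
\end{prop}

We multiply paths from left to right. Two loops of a bouquet \emph{cross} if their half-edges alternate around $p_1$. A crossing pair is flat, since its intersection number is $\pm1$. A \emph{star} with center $x$ is a bouquet containing $x$ in which every other member crosses $x$. We orient the other members so that they leave $p_1$ on the left of $x$. Turning counterclockwise around $p_1$ from the initial half-edge of $x$, we first meet their initial half-edges, in the \emph{left order}. We then meet the terminal half-edge of $x$, and finally their terminal half-edges, in the \emph{right order}. Two of these members cross if and only if the two orders agree on them.

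We use three elementary operations on a star.

\smallskip
\noindent\textbf{Corners.} If $y$ and $z$ are consecutive in the left order, then $y^{-1}z$ has a simple representative that meets the star only at $p_1$. It runs alongside $y$ and $z$ and cuts the corner between their initial half-edges.

\smallskip
\noindent\textbf{Slides.} If $y$ is first in the left order, cut the corner between $x$ and $y$ and replace $y$ by $x^{-1}y$. We get a star in which the new member is last in the left order, and the right order is unchanged. Likewise, if $y$ is first in the right order, replacing it by $yx^{-1}$ moves it to the last place there. The inverse operations replace a last member $z$ by $xz$ or by $zx$, respectively.

\smallskip
\noindent\textbf{Twists.} The Dehn twists about the two sides of $x$, with suitable signs, fix $x$ and send each other member $y$ to $xy$ and to $yx$, respectively. So every $x^ayx^b$ is a loop crossing $x$.

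\smallskip
For a crossing pair we put
\[C(x,y)=\{x,\ y,\ xy,\ x^{-1}y,\ yx,\ yx^{-1}\}.\]
Up to inverting its elements, this set is symmetric in $x$ and $y$ and does not depend on their orientations.

\begin{lem}\label{lem-spiral}
Let $\{x,y,z\}$ be a star with center $x$ whose members are linearly independent in $H_1(M;\Z/2)$. If a closed set $W$ contains $C(x,y)$ and $C(x,z)$, then it contains $x^ayx^b$ and $x^azx^b$ for all $a,b\in\Z$.
\end{lem}

\begin{proof}
In each intersection below, homology mod $2$ shows that the two generating bouquets are flat and that the two planes are distinct.

We may assume that $y$ precedes $z$ in the left order. Put $s_{2a}=x^{-a}y$ and $s_{2a+1}=x^{-a}z$ for $a\in\Z$. The triples $\{x,s_i,s_{i+1}\}$ arise from one another by slides, so they are stars. The corner $d_i=s_i^{-1}s_{i+1}$ is a loop, and $d_{i+2}=d_i$. By hypothesis $s_{-2},\dots,s_3\in W$. Taking $i=-2,-1$ in
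\[d_i\in\gen{s_i,s_{i+1}}\cap\gen{s_{i+2},s_{i+3}},\]
we see that all $d_i$ lie in $W$. Next,
\[s_{i+1}\in\gen{s_i,d_i}\cap\gen{x,s_{i-1}}\quad\text{and}\quad s_i\in\gen{s_{i+1},d_i}\cap\gen{x,s_{i+2}}.\]
By induction in both directions, $W$ contains all $x^ay$ and $x^az$.

The same argument for the star $\{x^{-1},y^{-1},z^{-1}\}$ shows that $W$ contains all $yx^b$ and $zx^b$. Slides on the right arrange these loops in a sequence $(r_j)_{j\in\Z}$ such that $r_0=y$ and each $\{x,r_j,r_{j+1}\}$ is a star. Let $r,r'$ be two consecutive terms, in either order. The corner $d=r^{-1}r'$ has the form $x^bd_0^{\pm1}x^{b'}$, so
\[d\in\gen{r,r'}\cap\gen{x,d_0}\]
and $d\in W$. A power of the twist about the left side of $x$ takes the bouquet $\{r,d\}$ to $\{x^ar,d\}$, and
\[x^ar'\in\gen{x^ar,d}\cap\gen{x,r'}.\]
Thus $x^ar\in W$ implies $x^ar'\in W$. Starting from $x^ar_0\in W$, we get $x^ar_j\in W$ for all $a$ and $j$.
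\end{proof}

The next lemma needs no independence in the homology of $M$.

\begin{lem}\label{lem-triple}
Let $\{x,y,z\}$ be a bouquet of pairwise crossing loops with $x\notin\gen{y,z}$. If a closed set contains $C(x,y)$ and $C(x,z)$, then it contains $C(y,z)$.
\end{lem}

\begin{proof}
View the bouquet as a star with center $x$. We may assume that $y$ precedes $z$ in both orders. We have
\begin{align*}
y^{-1}z&=(xy)^{-1}(xz), & yz&=(yx^{-1})(xz),\\
yz^{-1}&=(yx)(zx)^{-1}, & zy&=(zx)(x^{-1}y).
\end{align*}
In each identity, the two bracketed loops arise from $\{y,z\}$ by two slides. Each slide reverses one of the two orders, so these two loops again cross. They lie in the closed set and generate a plane, which differs from $\gen{y,z}$ because $x\notin\gen{y,z}$. The left-hand side is a loop lying in both planes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-finite}]
Present $M$ as a $4g$-gon with opposite sides identified, with vertex $p_1$ and with $p_2$ in the interior. The sides give $2g$ pairwise crossing loops. Call one of them $x$, and replace another by $k-1$ parallel copies, with one of $p_3,\dots,p_k$ between each two consecutive copies. The result is a basis $B$ of $N$ which is a star with center $x$.

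For any basis $B$ that is a star with center $x$, let $W(B,x)$ be the closure of the finite set $\bigcup_{y}C(x,y)$, where $y$ runs over $B\setminus\{x\}$. The set $B$ spans $H_1(M;\Z/2)$, which has dimension at least four. So each such $y$ belongs to an independent triple $\{x,y,z\}\subset B$. By Lemma \ref{lem-spiral}, $W(B,x)$ is also the closure of
\[\{x\}\cup\bigcup_{y\in B\setminus\{x\}}\gen x\,y\,\gen x.\]
It follows that $W(B,x)$ is invariant under conjugation by $x$, and that it does not change when a slide is applied to $B$.

Fix $y\in B\setminus\{x\}$. Slide the members preceding $y$, on the left and on the right, until $y$ is first in both orders. We get a basis $B'$ containing $x$ and $y$ in which $y$ crosses every other member. Hence $B'$ is a star with center $y$ as well. For each remaining $z\in B'$, apply Lemma \ref{lem-triple} to $\{x,y,z\}$, once as stated and once with $x$ and $y$ exchanged. This gives the second equality in
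\[W(B,x)=W(B',x)=W(B',y).\]
The last set is invariant under conjugation by $y$. Thus $W(B,x)$ is invariant under conjugation by every element of $B$.
\end{proof}

\subsection{Geometric subgroups}
For the rest of this section, $(\Sigma,m)$ is a self-coupling of $\G$ and $\La$ is the second copy of $\G$. We apply Lemma \ref{lem-prec} and Proposition \ref{prop-product}, in both directions, to only countably many subgroups. After removing an invariant null set, we may assume that their conclusions hold at every point.

\begin{lem}\label{lem-return}
Let $w$ be a loop and let $E_1,E_2$ be flat bouquets with $\gen{E_1}\cap\gen{E_2}=\gen w$. If $\sigma$ is dividing and $Z(E_j)\prec_\omega\La_\sigma$ for $j=1,2$, then $\La_\sigma\prec_\omega Z(w)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-dividing} and Proposition \ref{prop-product}, there is a dividing $\tau$ with $\La_\sigma\prec_\omega\G_\tau$. By Lemma \ref{lem-prec} (iv), both groups $Z(E_j)$ are virtually contained in $\G_\tau$. Lemma \ref{lem-max} (ii) shows that $\G_\tau$ is virtually contained in $Z(w)$, and Lemma \ref{lem-prec} (ii) finishes the proof.
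\end{proof}

\begin{lem}\label{lem-match}
For every loop $w$ and every $\omega$ there is a dividing $\sigma$ with
\[Z(w)\prec_\omega\La_\sigma\prec_\omega Z(w).\]
The commensurability class of $\La_\sigma$ depends only on $w$ and $\omega$.
\end{lem}

\begin{proof}
Lemma \ref{lem-max} (i) and Proposition \ref{prop-product} give the first relation. Lemma \ref{lem-return} with $E_1=E_2=\{w\}$ gives the second. Uniqueness follows from Lemma \ref{lem-prec} (iv).
\end{proof}

We choose such a group $P_\omega(w)=\La_\sigma$ and denote its commensurability class by $\varphi_\omega(w)$. This class ranges over a countable set and is measurable in $\omega$. By Lemma \ref{lem-prec} (i),
\begin{equation}\label{eq-equiv}
\varphi_{\gamma\lambda\omega}(\gamma w\gamma^{-1})=\lambda\,\varphi_\omega(w)\,\lambda^{-1}\qquad(\gamma\in\G,\ \lambda\in\La).
\end{equation}

\begin{lem}\label{lem-closed}
For all $\omega,\omega'\in\Sigma$, the set of loops on which $\varphi_\omega$ and $\varphi_{\omega'}$ agree is closed.
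\end{lem}

\begin{proof}
The set is stable under inversion since $Z(w)=Z(w^{-1})$. Suppose that the two maps agree on flat pairs $E_1$ and $E_2$ which generate distinct planes containing a loop $w$. By Lemma \ref{lem-planes}, $\gen{E_1}\cap\gen{E_2}=\gen w$.

Let $\{x,y\}$ be either pair $E_j$. The groups $L=P_\omega(x)\cap P_\omega(y)$ and $L'=P_{\omega'}(x)\cap P_{\omega'}(y)$ are commensurable. By Lemma \ref{lem-prec} (ii) and (iii), we have $Z(E_j)\prec_\omega L$ and
\[L'\prec_{\omega'}Z(E_j)<Z(w)\prec_{\omega'}P_{\omega'}(w).\]
So $L'$, and with it $L$, is virtually contained in $P_{\omega'}(w)$. Therefore $Z(E_j)\prec_\omega P_{\omega'}(w)$ for $j=1,2$. Lemma \ref{lem-return} now yields
\[P_{\omega'}(w)\prec_\omega Z(w)\prec_\omega P_\omega(w).\]
Hence $P_{\omega'}(w)$ is virtually contained in $P_\omega(w)$. The reverse holds by symmetry.
\end{proof}

\subsection{Proof of tautness}\label{subsec-proof}

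\begin{proof}[Proof of Theorem \ref{thm-taut}]
\emph{Step 1: countability.} Let $W$ be the closure of the finite set in Proposition \ref{prop-finite}, and put $\Psi(\omega)=\varphi_\omega|_W$. By Lemma \ref{lem-closed}, $\Psi(\omega)$ is determined by its values on that finite set. So $\Psi$ takes countably many values. Since $W$ is $N$-invariant, \eqref{eq-equiv} makes $\Psi$ an $(N\times\La)$-equivariant map.

Each fiber of $\Psi$ meets each $\G$-orbit at most once. Indeed, suppose $\Psi(\gamma\omega)=\Psi(\omega)$ and let $x\in W$. Then $\varphi_{\gamma\omega}(\gamma x\gamma^{-1})=\varphi_{\gamma\omega}(x)$, so $Z(\gamma x\gamma^{-1})$ and $Z(x)$ are commensurable by Lemma \ref{lem-prec}. A non-zero power of $\gamma x\gamma^{-1}$ thus commutes with $x$. Both are primitive in the free group $N$, so $\gamma x\gamma^{-1}=x^{\pm1}$. As $W$ generates $N$, we get $\gamma^2=e$ from \eqref{eq-icc}, and hence $\gamma=e$.

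We apply Lemma \ref{lem-block} with $H=N$, and recall that $\La$ is torsion-free. Every non-null fiber $\Omega$ of $\Psi$ has finite measure, and its $\La$-translates are disjoint. Its stabilizer in $N\times\La$ is the graph of an injective homomorphism $\rho_\Omega$ from a finite index subgroup of $N$ into $\La$.

\smallskip
\emph{Step 2: from $N$ to $\G$.} Let $\mathcal G$ be the set of injective homomorphisms from finite index subgroups of $N$ into $\La$, two being identified if they agree on a finite index subgroup. It is countable, and $\G\times\La$ acts on it by
\[(\gamma,\lambda)\rho=\Ad\lambda\circ\rho\circ\Ad\gamma^{-1}.\]
By \eqref{eq-icc}, the action of $\G$ is free. Define $\Theta\colon\Sigma\to\mathcal G$ to be the class of $\rho_\Omega$ on each non-null fiber $\Omega$ of $\Psi$. We claim that $\Theta$ is $(\G\times\La)$-equivariant.

Let $\Omega$ and $\Omega'$ be non-null fibers of $\Psi$ such that $\Omega_1=\gamma\lambda\Omega$ meets $\Omega'$ in positive measure. The set $\Omega_1$ is invariant under the graph of $\rho=(\gamma,\lambda)\rho_\Omega$, and $\Omega'$ is invariant under the graph of $\rho'=\rho_{\Omega'}$. For $n$ in the common domain $N_0$ of $\rho$ and $\rho'$, translating by $(n,\rho(n))$ gives
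\[m(\Omega_1\cap\Omega')=m\big(\Omega_1\cap\rho(n)\rho'(n)^{-1}\Omega'\big).\]
Since $m(\Omega_1)<\infty$ and the $\La$-translates of $\Omega'$ are disjoint, $\rho(n)\rho'(n)^{-1}$ takes finitely many values. These values form the orbit of $e$ under the action $n\cdot\ell=\rho(n)\ell\rho'(n)^{-1}$ of $N_0$ on $\La$. So $\rho$ and $\rho'$ agree on a finite index subgroup, which proves the claim.

\smallskip
\emph{Step 3: conclusion.} As $\G$ acts freely on $\mathcal G$, Lemma \ref{lem-block} applies to $\Theta$ with $H=\G$. For almost every $\omega$, the stabilizer of $\Theta(\omega)$ in $\G\times\La$ is therefore the graph of an isomorphism $\hat\rho_\omega$ between finite index subgroups of $\G$ and $\La$. Stabilizers are conjugated along orbits, so $\hat\rho_{\gamma\lambda\omega}=\Ad\lambda\circ\hat\rho_\omega\circ\Ad\gamma^{-1}$. The map $\omega\mapsto\hat\rho_\omega^{-1}\in\Comm(\G)$ thus verifies condition (1) of tautness.

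A conjugation-invariant probability measure on $\Comm(\G)$ is carried by finite $\G$-conjugacy classes. An element $f$ of such a class commutes with a finite index subgroup of $\G$. Since $f\gamma f^{-1}=f(\gamma)$ in $\Comm(\G)$ for $\gamma$ in the domain of $f$, it follows that $f=e$. This verifies condition (2).
\end{proof}

\begin{Remark}
By \cite{KY11}, $\Comm(\G)$ is the extended mapping class group of $S$. Together with this fact, Theorem \ref{thm-taut} gives the form of tautness stated in \cite{CK15}. We do not use this identification.
\end{Remark}

\section{Applications to $ME$, $OE$ and $W^*$ superrigidity}\label{sec-app}

We recall the terminology. Two countable groups are \emph{measure equivalent} if they admit a coupling. Let $\G\ca X$ and $\La\ca Y$ be free, ergodic, p.m.p.\ actions. They are \emph{stably orbit equivalent} if their orbit relations become isomorphic after restriction to suitable non-null subsets, with normalized measures. The first action is \emph{induced} from $\G_0\ca X_0$, where $\G_0<\G$ has finite index, if $X_0\subset X$ is $\G_0$-invariant and the sets $\gamma X_0$, $\gamma\in\G/\G_0$, partition $X$. The two actions are \emph{stably conjugate} if they are induced from actions $\G_0\ca X_0$ and $\La_0\ca Y_0$ which become conjugate after dividing the groups and the spaces by finite normal subgroups.

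\begin{theorem}[Furman]\label{thm-furman}
The following assertions hold for countable groups $\G$ and $\La$:
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 3.3]{Fu99b}} If free, ergodic, p.m.p.\ actions $\G\ca X$ and $\La\ca Y$ are stably orbit equivalent, then there is a $(\G,\La)$-coupling $\Sigma$ with $\Sigma/\La\simeq X$ as $\G$-spaces and $\Sigma/\G\simeq Y$ as $\La$-spaces, up to scaling the measures.
\item[(ii)] {\rm(\cite{Fu99a}; see \cite[Theorem 3.5]{Ki11})} Suppose that $\G$ is taut relative to $G$, and let $\Sigma$ be a $(\G,\La)$-coupling. Then there are a homomorphism $\rho\colon\La\to G$ and a measurable map $\Phi\colon\Sigma\to G$ such that $\Phi(\gamma\lambda\omega)=\gamma\Phi(\omega)\rho(\lambda)^{-1}$ almost everywhere, for all $\gamma\in\G$ and $\lambda\in\La$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $\Sigma$ be a coupling of $\G=PB_k(M)$ with a countable group $\La$. Theorems \ref{thm-taut} and \ref{thm-furman} (ii) give an equivariant map $\Phi\colon\Sigma\to\Comm(\G)$. Choose a non-null fiber $\Omega$ of $\Phi$, with stabilizer $\Delta<\G\times\La$. The group $\G$ acts freely on $\Comm(\G)$ by left multiplication, so Lemma \ref{lem-block} applies. The projections $\G_0$ and $\La_0$ of $\Delta$ have finite index, the group $K=\Delta\cap\La$ is finite and normal in $\La_0$, and $\Delta\simeq\La_0$. Hence $\G_0\simeq\Delta/K\simeq\La_0/K$. This proves Theorem \ref{main2}.

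Now suppose that $\Sigma$ comes from a stable orbit equivalence as in Theorem \ref{thm-furman} (i). Then $\G\times\La$ acts ergodically, so the translates of $\Omega$ indexed by $(\G\times\La)/\Delta$ partition $\Sigma$. Let $X_0$ and $Y_0$ be the images of $\Omega$ in $X=\Sigma/\La$ and $Y=\Sigma/\G$. The two given actions are induced from $\G_0\ca X_0$ and $\La_0\ca Y_0$. Moreover, $Y_0\simeq\Omega$ and $X_0\simeq\Omega/K$, equivariantly for $\Delta$. So $\G_0\ca X_0$ is conjugate to $\La_0/K\ca Y_0/K$. This proves Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
We follow \cite{CK15}. Suppose that $L^\infty(X)\rtimes\G\simeq L^\infty(Y)\rtimes\La$ for free, ergodic, p.m.p.\ actions. We must show that the actions are stably conjugate. By \cite[Theorem 3.7]{CKP16} and \cite[Corollary 3.2]{CIK15}, $L^\infty(X)$ is the only group measure space Cartan subalgebra of $L^\infty(X)\rtimes\G$ up to unitary conjugacy. By Singer's theorem \cite{Si55}, the actions are then orbit equivalent, and Theorem \ref{main1} applies.
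\end{proof}

\begin{thebibliography}{ADR00}

\bibitem[Ad94]{Ad94} S. Adams, \emph{Indecomposability of equivalence relations generated by word hyperbolic groups}, Topology \textbf{33} (1994), 785--798.

\bibitem[ADR00]{ADR00} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem[AL16]{AL16} J. Aramayona and C. J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. \textbf{282} (2016), 257--283.

\bibitem[BFS13]{BFS13} U. Bader, A. Furman and R. Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. \textbf{194} (2013), 313--379.

\bibitem[Bi74]{Bi74} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud. 82, Princeton Univ. Press, 1974.

\bibitem[CIK15]{CIK15} I. Chifan, A. Ioana and Y. Kida, \emph{$W^*$-superrigidity for arbitrary actions of central quotients of braid groups}, Math. Ann. \textbf{361} (2015), 563--582.

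\bibitem[CK15]{CK15} I. Chifan and Y. Kida, \emph{$OE$ and $W^*$ superrigidity results for actions by surface braid groups}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1431--1470; arXiv:1502.02391.

\bibitem[CKP16]{CKP16} I. Chifan, Y. Kida and S. Pant, \emph{Primeness results for von Neumann algebras associated with surface braid groups}, Int. Math. Res. Not. (2016), 4807--4848.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton Univ. Press, 2012.

\bibitem[FLP79]{FLP79} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[Fu99a]{Fu99a} A. Furman, \emph{Gromov's measure equivalence and rigidity of higher rank lattices}, Ann. of Math. \textbf{150} (1999), 1059--1081.

\bibitem[Fu99b]{Fu99b} A. Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. \textbf{150} (1999), 1083--1108.

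\bibitem[Gu26]{Gu26} A. Gurieva, \emph{Self measurable embeddings of mapping class groups}, arXiv:2610.12054.

\bibitem[Ha09]{Ha09} U. Hamenst\"adt, \emph{Geometry of the mapping class groups I: Boundary amenability}, Invent. Math. \textbf{175} (2009), 545--609.

\bibitem[HH21]{HH21} S. Hensel and C. Horbez, \emph{Measure equivalence rigidity of the handlebody groups}, arXiv:2111.10064.

\bibitem[He19]{He19} J. Hern\'andez Hern\'andez, \emph{Exhaustion of the curve graph via rigid expansions}, Glasg. Math. J. \textbf{61} (2019), 195--230.

\bibitem[Iv92]{Iv92} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Ki08a]{Ki08a} Y. Kida, \emph{The mapping class group from the viewpoint of measure equivalence theory}, Mem. Amer. Math. Soc. \textbf{196} (2008), no. 916.

\bibitem[Ki08b]{Ki08b} Y. Kida, \emph{Orbit equivalence rigidity for ergodic actions of the mapping class group}, Geom. Dedicata \textbf{131} (2008), 99--109.

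\bibitem[Ki10]{Ki10} Y. Kida, \emph{Measure equivalence rigidity of the mapping class group}, Ann. of Math. \textbf{171} (2010), 1851--1901.

\bibitem[Ki11]{Ki11} Y. Kida, \emph{Rigidity of amalgamated free products in measure equivalence}, J. Topol. \textbf{4} (2011), 687--735.

\bibitem[KY11]{KY11} Y. Kida and S. Yamagata, \emph{Commensurators of surface braid groups}, J. Math. Soc. Japan \textbf{63} (2011), 1391--1435.

\bibitem[KY13]{KY13} Y. Kida and S. Yamagata, \emph{The co-Hopfian property of surface braid groups}, J. Knot Theory Ramifications \textbf{22} (2013); arXiv:1006.2599.

\bibitem[Kl22]{Kl22} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. \textbf{16} (2022), 705--723.

\bibitem[Po07]{Po07} S. Popa, \emph{Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups}, Invent. Math. \textbf{170} (2007), 243--295.

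\bibitem[Sa09]{Sa09} H. Sako, \emph{Measure equivalence rigidity and bi-exactness of groups}, J. Funct. Anal. \textbf{257} (2009), 3167--3202.

\bibitem[Si55]{Si55} I. M. Singer, \emph{Automorphisms of finite factors}, Amer. J. Math. \textbf{77} (1955), 117--133.

\end{thebibliography}

\end{document}
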